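\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\flr}[1]{\lfloor{#1}\rfloor}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\To}{\Rightarrow}

\title{An elementary proof of joint convergence for subsequences of the signed cubic variation of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burdzy, Nualart and Swanson showed that two subsequences of the signed cubic variation of fractional Brownian motion with $H=1/6$ converge jointly, under arithmetic conditions, to a pair of possibly correlated Brownian motions. We give a short, self-contained proof of their theorem and of its extension by Nualart and Swanson. It rests on a total variation bound for the covariance, Wick's formula and a geometric sum. Neither Malliavin calculus nor the limit theorem for a single sequence is used.

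\bigskip
\noindent{\bf AMS subject classifications:} Primary 60G22; secondary 60F17.

\noindent{\bf Keywords and phrases:} Fractional Brownian motion, cubic variation, Wick's formula, equidistribution.
\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion with Hurst parameter $H=1/6$, and let
\[
W_n(t)=\sum_{j=1}^{\flr{nt}}\big(B(j/n)-B((j-1)/n)\big)^3 .
\]
By a theorem of Nualart and Ortiz-Latorre \cite{NO}, the limit in law of $W_n$ is a Brownian motion independent of $B$. Its variance is $\kappa^2t$, with $\kappa$ as in \eqref{kappa} below.

Burdzy, Nualart and Swanson \cite{BNS} considered two subsequences $W_{a_n}$ and $W_{b_n}$ together, assuming that $L_n=b_n/a_n$ has a limit $L\in[0,\infty]$. Their main theorem gives four situations in which the pair converges to a Gaussian process $X^\rho$, independent of $B$, whose two components have covariance $\int_0^t\rho(x)\,dx$ at time $t$.
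\begin{itemize}
\item[(i)] If $L\in\{0,\infty\}$, then $\rho$ vanishes.
\item[(ii)] If $L_n=L$ for all large $n$, then $\rho$ is a constant, obtained by averaging a periodic function $f_L$ over finitely many points.
\item[(iii)] If $0<L<\infty$, $L_n\ne L$ for all large $n$, and $\gcd(a_n,b_n)\to\infty$, then $\rho$ is a constant, obtained by averaging $f_L$ over a period.
\item[(iv)] If $0<L<\infty$ and $b_n\equiv k \pmod{a_n}$ for a fixed $k\in\bN$, then $\rho(t)$ is a multiple of $f_L(kt)$.
\end{itemize}
Building on \cite{BNS}, Nualart and Swanson \cite{NS} went on to identify every possible limit. In both papers, the theorem of \cite{NO} and the multivariate central limit theorem of Peccati and Tudor \cite{PT} reduce the problem to the limit of $E[W_{a_n}(s)W_{b_n}(t)]$. Most of the work then lies in computing that limit.

We prove all of these results (Corollary \ref{C:main}) by a shorter route, which has two main points. First, for a fixed interval $I$, the covariance of the increment of $B$ over $I$ with $B(x)$ is a function of $x$ with three monotone pieces. Its total variation is therefore known exactly, and this controls sums of covariances over any grid, whatever the mesh. That one bound disposes of case (i) in a line. Inserted into Wick's formula, it also gives asymptotic normality and tightness, so that \cite{NO} and \cite{PT} are not needed. Second, when $0<L<\infty$, summing over the whole of the second grid turns the covariance into an average of $f_L$ along the points $jL_n$. As $f_L$ is continuous and periodic, it may be replaced by an exponential, and all the arithmetic cases are read off from one geometric sum.

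The tools are not new. Related covariance bounds appear in Nourdin and R\'eveillac \cite[Lemma 3.1]{NR} and in the work of Friz, Gess, Gulisashvili and Riedel \cite{FGGR} on mixed variation. Diagram expansions are the method of Breuer and Major \cite{BM}, and estimates by spanning trees are standard in the method of cumulants; see, for example, F\'eray \cite{Fe}. Testing on exponentials goes back to Weyl \cite{We}, and is used in \cite{NS} for irrational $L$. The function $f_L$, and the link with averages along $jL_n$, are due to \cite{BNS}. Our contribution is the simplified proof, together with Lemma \ref{L:cusp}, which shows that $\rho$ is never constant in case (iv). This last fact is stated in \cite{BNS} and verified there for $L=1$.

Section 2 treats the covariance bound, the function $f_L$ and the moments of $W_n$. The limit theorems are proved in Section 3, using a lemma on averages of periodic functions whose proof is in the Appendix. Section 4 compares the proofs and gives examples.

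\section{Preliminaries}

We take $B$ to be two-sided and continuous. Thus $B$ is a centered Gaussian process on $\bR$ with $B(0)=0$ and $E|B(t)-B(s)|^2=|t-s|^{1/3}$. For an interval $I=[s,t]$, write $|I|=t-s$ and $B(I)=B(t)-B(s)$. With $I_{j,n}=[(j-1)/n,j/n]$, we have $W_n(t)=\sum_{j=1}^{\flr{nt}}B(I_{j,n})^3$.

Throughout, $\{a_n\}$ and $\{b_n\}$ are strictly increasing sequences in $\bN$, and $L_n=b_n/a_n$. The symbol $\To$ stands for convergence in law in the Skorohod space $D_{\bR^3}[0,\infty)$. The constant $C$ may change from line to line.

\subsection{Estimates for the covariance of increments}

For $I=[s,t]$ and $J=[u,v]$, let
\begin{equation}\label{r}
r(I,J)=E[B(I)B(J)]
=\tfrac12\big(|t-u|^{1/3}-|t-v|^{1/3}-|s-u|^{1/3}+|s-v|^{1/3}\big).
\end{equation}

\begin{lemma}\label{L:var}
For all intervals $I$ and $J$,
\begin{equation}\label{sup}
|r(I,J)|\le(|I|\wedge|J|)^{1/3}.
\end{equation}
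If the intervals $J_k$ have disjoint interiors, then
\begin{equation}\label{sum}
\sum_k|r(I,J_k)|\le2|I|^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $r(I,[u,v])=G(v)-G(u)$, where $G(x)=\frac12(|x-s|^{1/3}-|x-t|^{1/3})$. The function $G$ decreases from $0$ to $-\frac12|I|^{1/3}$ on $(-\infty,s]$, increases to $\frac12|I|^{1/3}$ on $[s,t]$, and decreases to $0$ on $[t,\infty)$. Its total variation is $2|I|^{1/3}$, which gives \eqref{sum}. Its oscillation is $|I|^{1/3}$, which gives \eqref{sup} because $r$ is symmetric.
\end{proof}

\subsection{The function $f_L$}

For $L\ge0$ and $x,y\in\bR$, define
\begin{align*}
g_L(y)&=|y+1|^{1/3}-|y|^{1/3}-|y+1-L|^{1/3}+|y-L|^{1/3},\\
f_L(x)&=\sum_{m\in\bZ}g_L(x-m)^3 .
\end{align*}
This is the function written $f_L$ on $[0,1]$, and $\widehat f_L$ on $\bR$, in \cite{BNS}. It enters through the following case of \eqref{r}:
\begin{equation}\label{rg}
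r(I_{j,a},I_{k,b})=\tfrac12\,b^{-1/3}g_{b/a}(jb/a-k).
\end{equation}

\begin{lemma}\label{L:f}
For each $M>0$ there is a constant $C$ such that, for $L\le M$, $x,y\in\bR$ and $d\ge0$,
\begin{equation}\label{tail}
|g_L(y)|\le C(1+|y|)^{-2/3},\qquad
\sum_{m:\,|x-m|\ge d}|g_L(x-m)|^3\le\frac C{1+d}.
\end{equation}
The function $f_L$ is continuous, has period $1$, and satisfies $f_L(L-x)=f_L(x)$. If $L_n\to L<\infty$, then $f_{L_n}\to f_L$ uniformly on $\bR$.
\end{lemma}

\begin{proof}
By the mean value theorem, $|y+1|^{1/3}-|y|^{1/3}=O((1+|y|)^{-2/3})$. Using this at $y$ and at $y-L$ gives the first bound, and the second follows by summation. Hence the series for $f_L(x)$ converges uniformly for $(L,x)\in[0,M]\times[0,1]$, and its sum is uniformly continuous there. Periodicity is clear, and the symmetry comes from $g_L(L-1-y)=g_L(y)$.
\end{proof}

For rational $L$, the symmetry is \cite[Lemma 2.1]{NS}. We set
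\begin{equation}\label{kappa}
\kappa^2=\frac34f_1(0)=\frac34\sum_{m\in\bZ}\big(|m+1|^{1/3}+|m-1|^{1/3}-2|m|^{1/3}\big)^3 .
\end{equation}
This number is positive, since $g_1$ is even, $g_1(0)=2$, and $\sum_{m\ge1}|g_1(m)|\le1$ by \eqref{sum} and \eqref{rg}.

\subsection{Moments of the cubic variation}

Wick's formula \cite[Theorem 1.28]{Ja} states that, for centered jointly Gaussian variables,
\begin{equation}\label{wick}
E[Z_1\cdots Z_m]=\sum_\pi\prod_{\{u,v\}\in\pi}E[Z_uZ_v],
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ into pairs. In particular,
\[
E[B(I)^3B(J)^3]=6r(I,J)^3+9|I|^{1/3}|J|^{1/3}r(I,J).
\]
Sum this over $I=I_{j,a_n}$ and $J=I_{k,b_n}$. The last terms add up to $9(a_nb_n)^{-1/3}$ times $E[B(\flr{a_ns}/a_n)B(\flr{b_nt}/b_n)]$, so that for fixed $s,t\ge0$,
\begin{equation}\label{cov}
E[W_{a_n}(s)W_{b_n}(t)]=6\sum_{j=1}^{\flr{a_ns}}\sum_{k=1}^{\flr{b_nt}}r(I_{j,a_n},I_{k,b_n})^3+o(1).
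\end{equation}

\begin{lemma}\label{L:cov}
If $L_n\to L\in(0,\infty)$, then for all $s,t\ge0$,
\[
E[W_{a_n}(s)W_{b_n}(t)]=\frac3{4L}\cdot\frac1{a_n}\sum_{j=1}^{\flr{a_n(s\wedge t)}}f_L(jL_n)+o(1).
\]
\end{lemma}

\begin{proof}
First let $s\le t$, and put $N=\flr{a_ns}$. By \eqref{rg}, the main term in \eqref{cov} is
\[
\frac3{4b_n}\sum_{j=1}^N\sum_{k=1}^{\flr{b_nt}}g_{L_n}(jL_n-k)^3 .
\]
Extending the inner sum to all $k\in\bZ$ turns it into $f_{L_n}(jL_n)$. Each added index has $k\le0$ or $k>b_nt\ge NL_n$, and so $|jL_n-k|\ge L_n\min(j,N-j)$. By \eqref{tail}, the error is at most
\[
\frac C{b_n}\sum_{j=1}^N\frac1{1+L_n\min(j,N-j)}=O\Big(\frac{\log a_n}{a_n}\Big).
\]
Since $f_{L_n}\to f_L$ uniformly and $b_n/a_n\to L$, the lemma holds for $s\le t$. In particular, lowering the later time to the earlier one changes the covariance by $o(1)$. Applied with the two sequences interchanged, this reduces the case $s>t$ to the case $s=t$.
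\end{proof}

We turn to higher moments. Call a random variable \emph{linear} if it has the form $B(I)$, and \emph{cubic of level $\ell$} if it has the form $\sum_{j\in S}B(I_{j,\ell})^3$ with $S\subset\bZ$ finite. Given variables $Y_1,\dots,Y_m$ of these kinds, attach one half-edge to the vertex $v$ if $Y_v$ is linear, and three if it is cubic. A \emph{diagram} $\Gamma$ is a pairing of all the half-edges. We view it as a graph on $\{1,\dots,m\}$, with loops and multiple edges allowed. Expanding the product and applying \eqref{wick} gives
\begin{equation}\label{diagram}
E[Y_1\cdots Y_m]=\sum_\Gamma w(\Gamma),\qquad
w(\Gamma)=\sum_{J_1,\dots,J_m}\ \prod_{\text{edges }uv\text{ of }\Gamma}r(J_u,J_v),
\end{equation}
where $J_v$ runs over the intervals that occur in $Y_v$. The weight $w(\Gamma)$ is the product of the weights of the connected components of $\Gamma$.

\begin{lemma}\label{L:tree}
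Let $\Gamma$ be a connected diagram with $e$ edges and at least one cubic vertex, and let $\ell$ be the lowest level of its cubic vertices.
\begin{enumerate}[(i)]
\item If all vertices are cubic and one of them is a sum of $N$ terms, then $|w(\Gamma)|\le N(2\ell^{-1/3})^e$.
\item If some vertex is linear, equal to $B(I)$, then $|w(\Gamma)|\le2|I|^{1/3}(2\ell^{-1/3})^{e-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each factor in $w(\Gamma)$ by its absolute value, and choose a spanning tree rooted at the vertex named in the statement. An edge outside the tree has cubic endpoints, so by \eqref{sup} we may bound its factor by $\ell^{-1/3}$.

Only the tree remains. Let $u$ be a leaf other than the root, with parent $v$. Then $J_u$ occurs in just one factor. By \eqref{sum}, the sum of this factor over $J_u$ is at most $2|J_v|^{1/3}$, a number that is the same for all choices of $J_v$. Delete $u$ and repeat. A parent is either cubic or the linear root in (ii). So each deletion contributes at most $2\ell^{-1/3}$, except that the single edge at a linear root contributes $2|I|^{1/3}$. The final sum, at the root, has $N$ terms in (i) and one term in (ii).
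\end{proof}

\section{Main results and proofs}

Let $\beta_1,\beta_2$ be independent standard Brownian motions, independent of $B$. For $\rho\in C[0,\infty)$ with $|\rho|\le\kappa^2$, define
\[
X^\rho(t)=\kappa\left(\int_0^t\sqrt{1-\kappa^{-4}\rho^2}\,d\beta_1+\int_0^t\kappa^{-2}\rho\,d\beta_2,\ \ \beta_2(t)\right).
\]
This is a continuous centered Gaussian process. Each component has covariance $\kappa^2(s\wedge t)$, and the cross-covariance is $\int_0^{s\wedge t}\rho(x)\,dx$. We begin by showing that convergence of the cross-covariance is all that is required. The statement is that of \cite[Theorem 3.1]{BNS}.

\begin{thm}\label{T:clt}
Suppose that $\rho\in C[0,\infty)$ and
\begin{equation}\label{hyp}
\lim_{n\to\infty}E[W_{a_n}(s)W_{b_n}(t)]=\int_0^{s\wedge t}\rho(x)\,dx\qquad\text{for all }s,t\ge0.
\end{equation}
Then $|\rho|\le\kappa^2$ and $(B,W_{a_n},W_{b_n})\To(B,X^\rho)$.
\end{thm}

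\begin{proof}
\emph{Covariances.} Lemma \ref{L:cov}, applied to two equal sequences, gives $E[W_n(s)W_n(t)]\to\kappa^2(s\wedge t)$. The Cauchy--Schwarz inequality for the increments over $[s,t]$ then yields $|\int_s^t\rho(x)\,dx|\le\kappa^2(t-s)$, so $|\rho|\le\kappa^2$. Also $E[B(s)W_n(t)]=3n^{-1/3}E[B(s)B(\flr{nt}/n)]\to0$. Thus all covariances of $(B,W_{a_n},W_{b_n})$ converge to those of $(B,X^\rho)$.

\emph{Finite-dimensional distributions.} Fix $t_1,\dots,t_m\in[0,T]$, not necessarily distinct, and let each $Y_v$ be one of $B(t_v)$, $W_{a_n}(t_v)$, $W_{b_n}(t_v)$. All degrees in a diagram are odd, so each component has an even number of vertices. By Lemma \ref{L:tree}, with $\ell\in\{a_n,b_n\}$ the lowest level in the component:
\begin{itemize}
\item a component with $\nu$ vertices, all cubic, has $e=3\nu/2$ and a vertex with $N\le\ell T$ terms, so its weight is $O(\ell^{1-\nu/2})$;
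\item a component with vertices of both kinds has $e\ge2$, so its weight is $O(\ell^{-1/3})$.
\end{itemize}
Any other component is a single edge between linear vertices, and its weight does not depend on $n$. So all component weights are bounded, and they tend to zero when there are more than two vertices. In the surviving diagrams, the components form a pairing $\pi$ of the vertices. Group these diagrams according to $\pi$. Since every diagram on two vertices is connected, \eqref{diagram} gives
\[
E[Y_1\cdots Y_m]=\sum_\pi\prod_{\{u,v\}\in\pi}E[Y_uY_v]+o(1).
\]
By \eqref{wick}, all mixed moments converge to those of $(B,X^\rho)$. Gaussian laws are determined by their moments, so the finite-dimensional distributions converge.

\emph{Tightness.} Let $Y=W_n((i+N)/n)-W_n(i/n)$, with integers $i\ge0$ and $N\ge1$. A diagram on four copies of $Y$ is either connected, with six edges, or has two components with three edges each. By Lemma \ref{L:tree}(i),
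\begin{equation}\label{fourth}
E[Y^4]\le C\big(N/n^2+(N/n)^2\big)\le C(N/n)^2 .
\end{equation}
Let $\overline W_n$ be the linear interpolation of $W_n$ between the points $j/n$. Then
\[
E|\overline W_n(t)-\overline W_n(s)|^4\le C|t-s|^2 .
\]
Indeed, this follows from \eqref{fourth} when $s$ and $t$ are grid points or lie in one cell, and every interval splits into at most three such pieces. By Kolmogorov's criterion \cite[Theorem XIII.1.8]{RY}, continuous processes that start at $0$ and satisfy such a bound uniformly are tight. Hence $(B,\overline W_{a_n},\overline W_{b_n})$ is tight in $C_{\bR^3}[0,\infty)$. Finally, \eqref{fourth} with $N=1$ gives
\[
E\sup_{t\le T}|W_n(t)-\overline W_n(t)|^4\le C(nT+1)n^{-2}\to0 .
\]
So the interpolated triple converges in law to $(B,X^\rho)$ in $C_{\bR^3}[0,\infty)$, and the original triple does so in $D_{\bR^3}[0,\infty)$.
\end{proof}

It remains to verify \eqref{hyp}. We take first the case in which one grid is much finer than the other.

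\begin{thm}\label{T:zero}
If $L_n\to L\in\{0,\infty\}$, then \eqref{hyp} holds with $\rho=0$.
\end{thm}

\begin{proof}
By symmetry, assume $L=\infty$. In \eqref{cov}, apply \eqref{sup} to two of the three factors and \eqref{sum} to the third:
\[
\sum_{j=1}^{\flr{a_ns}}\sum_{k=1}^{\flr{b_nt}}|r(I_{j,a_n},I_{k,b_n})|^3
\le a_ns\cdot b_n^{-2/3}\cdot2a_n^{-1/3}=2sL_n^{-2/3}\to0.\qedhere
\]
\end{proof}

For grids of comparable mesh, the answer depends on $L$ and on
\[
\theta_n=b_n-La_n .
\]

\begin{thm}\label{T:finite}
Suppose that $L_n\to L\in(0,\infty)$.
\begin{enumerate}[(i)]
\item If $L=p/q$ in lowest terms and $|\theta_n|\to k\in[0,\infty)$, then \eqref{hyp} holds with
\[
\rho(t)=\frac3{4p}\sum_{j=1}^qf_L\Big(\frac jq+kt\Big).
\]
\item If $L$ is irrational or $|\theta_n|\to\infty$, then \eqref{hyp} holds with
\[
\rho(t)=\frac3{4L}\int_0^1f_L(x)\,dx.
\]
\item If $L_n\ne L$ for all large $n$, then
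\[
\lim_{n\to\infty}E[W_{a_n}(1)W_{b_n}(1)]=\frac3{4L}\int_0^1f_L(x)\,dx.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Combine Lemma \ref{L:cov} with Lemma \ref{L:weyl} of the Appendix, taking $F=f_L$. This gives (ii) and (iii). For (i), split the sequence according to the sign of $\theta_n$, so that $\theta_n\to k$ or $\theta_n\to-k$. The two limits given by Lemma \ref{L:weyl}(i) agree, because $f_L(j/q-kx)=f_L((p-j)/q+kx)$ by Lemma \ref{L:f}, and $p-j$ runs over all residues modulo $q$.
\end{proof}

The first assertion of the next corollary contains \cite[Theorem 2.2]{NS}. Its four special cases make up the main theorem of \cite{BNS}, stated there as Corollaries 3.6 and 3.9.

\begin{cor}\label{C:main}
Under the hypotheses of Theorem \ref{T:zero}, or of Theorem \ref{T:finite}(i) or (ii), we have $(B,W_{a_n},W_{b_n})\To(B,X^\rho)$, with $\rho$ as given there. In particular, if $L_n\to L$, this convergence and \eqref{hyp} hold in each of the following cases.
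\begin{enumerate}[(i)]
\item $L\in\{0,\infty\}$. Here $\rho=0$.
\item $L_n=L$ for all large $n$. Here $L=p/q$ in lowest terms, and
\[
\rho(t)=\frac3{4p}\sum_{j=1}^qf_L(j/q).
\]
\item $L\in(0,\infty)$, $L_n\ne L$ for all large $n$, and $\gcd(a_n,b_n)\to\infty$. Here
\[
\rho(t)=\frac3{4L}\int_0^1f_L(x)\,dx.
\]
\item $L\in(0,\infty)$ and, for some $k\in\bN$, $b_n\equiv k\pmod{a_n}$ for all $n$. Here $L\in\bN$ and
\[
\rho(t)=\frac3{4L}f_L(kt).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion, and with it (i), follows from Theorem \ref{T:clt}. In (ii), $\theta_n=0$ for large $n$, so Theorem \ref{T:finite}(i) applies with $k=0$. In (iii), either $L$ is irrational, or $L=p/q$ and $q\theta_n=qb_n-pa_n$ is eventually a nonzero multiple of $\gcd(a_n,b_n)$, so that $|\theta_n|\to\infty$. Either way, Theorem \ref{T:finite}(ii) applies. In (iv), the integers $(b_n-k)/a_n$ converge to $L$, so they eventually equal $L$. Then $\theta_n=k$, and Theorem \ref{T:finite}(i) applies with $p=L$ and $q=1$.
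\end{proof}

\section{Remarks and examples}

\begin{rmk}
The steps above correspond to those of the earlier proofs as follows.
\begin{enumerate}[(a)]
\item For $L\in\{0,\infty\}$, \cite[Theorem 3.4]{BNS} splits the double sum into three regions, according to the relative position of the two intervals, and uses pointwise estimates derived from integral representations. Inequality \eqref{sum} makes no reference to position, so no splitting is needed.
\item Unequal times are treated separately in \cite[Lemma 3.5]{BNS}. At equal times, the proof of \cite[Theorem 3.7]{BNS} reindexes the double sum, reverses the order of summation, and passes to the limit in each term of the series for $f_L$. Lemma \ref{L:cov} replaces both arguments by keeping that series whole.
\item The resulting averages are evaluated in \cite{BNS} and \cite{NS} case by case, through two different decompositions into blocks and a separate Fourier argument for irrational $L$. Lemma \ref{L:weyl} covers all cases together.
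\item The proof of \cite[Theorem 3.1]{BNS} imports the limit theorems of \cite{NO} and \cite{PT}. Lemma \ref{L:tree} takes their place, and the convergence of $(B,W_n)$ is recovered as the case $a_n=b_n=n$ of Corollary \ref{C:main}(ii).
\end{enumerate}
\end{rmk}

The next lemma is not needed for the convergence. It shows that $\rho$ is never constant in Corollary \ref{C:main}(iv).

\begin{lemma}\label{L:cusp}
For each $L\in\bN$ there is $c_L>0$ such that $f_L(x)=f_L(0)-c_L|x|^{1/3}+O(|x|^{2/3})$ as $x\to0$.
\end{lemma}

\begin{proof}
Uniformly in $m\in\bZ$ and $|x|\le1/2$, we have $g_L(m+x)=g_L(m)+\varepsilon_m|x|^{1/3}+O(|x|)$, where
\[
\varepsilon_m=1_{\{m=-1\}}-1_{\{m=0\}}-1_{\{m=L-1\}}+1_{\{m=L\}} .
\]
Take cubes and sum over $m$. When $\varepsilon_m=0$, \eqref{tail} gives $|g_L(m+x)^3-g_L(m)^3|\le C|x|(1+|m|)^{-4/3}$, which is summable. Using $g_L(L-1-y)=g_L(y)$, we obtain the expansion with
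\[
c_L=-3\sum_m\varepsilon_mg_L(m)^2=6\big(g_L(0)^2-g_L(-1)^2\big).
\]
This is positive, since $g_L(0)=1+L^{1/3}-(L-1)^{1/3}>1$, while $g_L(-1)=(L+1)^{1/3}-L^{1/3}-1$ lies in $(-1,0)$.
\end{proof}

\begin{expl}
The fractional part of $jL_n$ is the position of the point $j/a_n$ within its cell of the second grid. For rational $L$, the number $\theta_n$ is the speed at which these positions drift with time. Three pairs of sequences from \cite{BNS} and \cite{NS} illustrate this. For $(a_n,b_n)=(n,n+1)$, we have $L=1$ and $\theta_n=1$, so $\rho(t)=\frac34f_1(t)$. For $(2n,3n+1)$, we have $L=3/2$ and $\theta_n=1$, so $\rho(t)=\frac14(f_{3/2}(t)+f_{3/2}(t+\frac12))$. For $(n^2,(n+1)^2)$, the speed $\theta_n=2n+1$ diverges, and only the mean value survives: $\rho=\frac34\int_0^1f_1(x)\,dx$.
\end{expl}

\section{Appendix}

Here we prove the form of Weyl's equidistribution theorem used in Theorem \ref{T:finite}.

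\begin{lemma}\label{L:weyl}
Suppose that $L_n\to L\in(0,\infty)$, and let $\theta_n=b_n-La_n$. For $t\ge0$ and a continuous function $F$ of period $1$, put
\[
A_n(t)=\frac1{a_n}\sum_{j=1}^{\flr{a_nt}}F(jL_n).
\]
\begin{enumerate}[(i)]
\item If $L=p/q$ in lowest terms and $\theta_n\to\theta\in\bR$, then
\[
A_n(t)\to\int_0^t\frac1q\sum_{j=1}^qF(j/q+\theta x)\,dx.
\]
\item If $L$ is irrational or $|\theta_n|\to\infty$, then $A_n(t)\to t\int_0^1F(x)\,dx$.
\item If $L_n\ne L$ for all large $n$, then $A_n(1)\to\int_0^1F(x)\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of each assertion are linear in $F$ and bounded by $t\|F\|_\infty$, with $t=1$ in (iii). Trigonometric polynomials are uniformly dense, so we may take $F(x)=\exp(2\pi ihx)$ with $h\in\bZ$. The case $h=0$ is trivial, so let $h\ne0$. Summing the geometric progression gives
\begin{equation}\label{geom}
|A_n(t)|\le\frac1{a_n|\sin(\pi hL_n)|}\qquad\text{if }hL_n\notin\bZ .
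\end{equation}
If $hL\notin\bZ$, then \eqref{geom} shows that $A_n(t)\to0$. The three claimed limits are also zero, the first because $q\nmid h$.

Now let $hL\in\bZ$. Then $hL_n\equiv h\theta_n/a_n\pmod1$, and $\theta_n/a_n\to0$. In case (i), convergence of Riemann sums gives
\[
A_n(t)=\frac1{a_n}\sum_{j=1}^{\flr{a_nt}}\exp(2\pi ih\theta_nj/a_n)\to\int_0^t\exp(2\pi ih\theta x)\,dx,
\]
which is the claimed limit because $q\mid h$. In case (ii), $L$ is now rational, so $a_n|\sin(\pi hL_n)|\sim\pi|h\theta_n|\to\infty$, and \eqref{geom} gives $A_n(t)\to0$. In case (iii), for large $n$ the number $\exp(2\pi ihL_n)$ is an $a_n$th root of unity different from $1$, so $A_n(1)=0$.
\end{proof}

\end{document}
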